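\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bn{\mathbf{n}}
\def\sB{\mathsf{B}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Elliptic systems with $BV$ coefficients]{Gradient estimates for elliptic systems with coefficients of bounded variation}
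\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J47, 35R05, 35B65, 28A75}
\keywords{Second-order systems, composite materials, functions of bounded variation, transmission problems, corona decomposition}

\begin{abstract}
We study divergence form elliptic systems whose coefficients have bounded variation. They model composites in which nothing is known about the interfaces except that their total area is finite. We prove that, outside a set of zero $(d-1)$-dimensional Hausdorff measure, the gradient of any weak solution has either a Lebesgue point or two one-sided limits related as in a laminate. We also prove a sharp trace inequality for the logarithm of the maximal function of the gradient. It follows that the gradient has nontangential limits almost everywhere on Lipschitz interfaces, with no symmetry, monotonicity, or smallness condition. The proof combines Campanato's approach with a corona decomposition and a martingale formed by the Cauchy data.
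\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the gradient of weak solutions to elliptic systems
\begin{equation}\label{eq}
\Div(ADu)=\Div g+f
\end{equation}
with discontinuous coefficients. In a composite material, $A$ jumps across the interfaces between the phases, and $Du$ determines the stress or the electric field. One wants to know whether $Du$ stays finite up to the interfaces, and whether it has one-sided limits there.

For regular interfaces these questions are well understood. Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{CKV} showed that $Du$ is bounded in a flat laminate. Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} proved that it is piecewise H\"older continuous when there are finitely many $C^{1,\alpha}$ inclusions, which may touch. Dong \cite{Dong} treated coefficients which are Dini continuous in all variables but one, by applying Campanato's method to the tangential derivatives and the normal flux. Dong and Xu \cite{DX} extended this method to touching $C^{1,\mathrm{Dini}}$ inclusions. See \cite{DY} for a recent survey.

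For rougher interfaces the gradient is in general unbounded, as a corner shows. The natural question is then what happens at almost every point of the interface. Estimates of $Du$ in Lebesgue spaces do not answer it, since the interface has zero volume. For two isotropic conductors separated by a Lipschitz surface, Escauriaza, Fabes, and Verchota \cite{EFV} proved that the nontangential maximal function of $Du$ is square integrable. Escauriaza and Seo \cite{ES} obtained such results for certain systems, under a sign condition on the difference of the two coefficient tensors. Both papers rely on Rellich identities. When the interface is nearly flat, one can use the compactness of layer potentials instead \cite{HMT}. We know of no earlier proof that the stress is finite almost everywhere on a Lipschitz interface between two arbitrary homogeneous elastic materials.

Here we answer the question for all uniformly elliptic systems with coefficients of bounded variation. For a composite, this assumption only says that the interfaces have finite total area. There may be infinitely many inclusions of arbitrary shapes, with arbitrary contacts and junctions. The derivative of $A$ may also have a Cantor part. Theorem \ref{thm1} states that at $\cH^{d-1}$-almost every point the solution is asymptotic to an exact piecewise affine solution for a laminate with two layers. Thus $Du$ has the fine structure which the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP} gives for $A$ itself. Theorem \ref{thm2} is the corresponding estimate. When $f=g=0$, it reads
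$$
\int_{B_{1/2}}\log^+\frac{\cM u}{\|Du\|_{L_2(B_1)}}\,d\mu\le N\big(1+|DA|(B_1)\big),
$$
where $\cM u$ is the maximal function of $Du$ and $\mu$ is any measure with $\mu(B_r(x))\le r^{d-1}$. In particular, the stress is bounded outside a union of balls of small total surface area, and the bound depends on the geometry only through the area of the interfaces. The estimate has the form of the Meyers--Ziemer trace inequality for $BV$ functions \cite{MZ}. If the interfaces have bounded area density, the logarithm improves to a positive power (Theorem \ref{thm3}). Examples show that the logarithm, the order of this power, and the dimension $d-1$ are optimal, and that $BV$ cannot be replaced by $W^{\tau,1}$ for any $\tau<1$.

Two other lines of work are related. Maz'ya and McOwen \cite{MM} showed that for square Dini continuous coefficients, differentiability at a point is governed by the stability of a linear dynamical system in the scale. We also follow the mean gradient from scale to scale. For the planar Beltrami equation with Sobolev coefficients, it is known that the logarithm of the derivative is the natural quantity to estimate \cite{CFMOZ,BCO}.

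Let us describe the proof. At a typical point of a Lipschitz graph, the deviations from flatness at dyadic scales are square summable, but they need not be summable. Campanato's method then shows that $Du$ is close to a laminate profile at each scale, but not that these profiles stay bounded. We find the missing cancellation in the quantities used in \cite{Dong}. The tangential derivatives and the normal flux are distributions on any Lipschitz graph, so their averages over shrinking scales form an exact martingale.

For a general $A\in BV$ there is no distinguished graph. Infinitely many interfaces with small jumps may pass near a point, and $\mu$ may be purely unrectifiable. We divide the cubes of a grid into trees, each with its own Lipschitz graph. Every change of graph costs the oscillation of $A$ at that scale. A comparison of the candidate graphs in pairs lets us bound the total cost by $|DA|$. Since a point may lie in infinitely many trees, the estimate in each tree has to be linear in the oscillation of $A$. For this reason we measure the excess in two norms, $L_2$ and $L_q$ with $q$ close to $1$.

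The results are stated in Section \ref{sec2}, and Section \ref{sec3} contains auxiliary estimates. The trees are constructed in Section \ref{sec4}. We prove Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}. The examples are in Section \ref{sec7}.

\section{Notation and main results}\label{sec2}

Let $d\ge2$ and $n\ge1$. In \eqref{eq}, $u$ and $f$ take values in $\bR^n$, and $g$ takes values in $\bR^{n\times d}$. The coefficient $A(x)$ is a linear map of $\bR^{n\times d}$ such that, for some $\nu\in(0,1]$,
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A(x)\xi|\le\nu^{-1}|\xi|.
\end{equation}
No symmetry is assumed. Weak solutions belong to $W^1_2$.

\subsection{Notation}
We write $x=(x',x^d)$ and $B_r=B_r(0)$. For a ball $B$, $\lambda B$ is its concentric dilate. The average of $F$ over $U$ is denoted by $(F)_U$, and
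$$
\|F\|_{q,U}=\big((|F|^q)_U\big)^{1/q}.
$$
For $x\in B_{1/2}$ we set
$$
\cM u(x)=\sup_{0<r<1/2}\|Du\|_{2,B_r(x)}.
$$
A function $F$ has \emph{one-sided limits} $F^\pm$ at $x$ in the direction $\bn$ if
$$
\lim_{r\to0}\|F-F^\pm\|_{2,\{y\in B_r(x):\,\pm(y-x)\cdot\bn>0\}}=0.
$$

By $\cH^{d-1}$, $\cH^{d-1}_\infty$, and $\Per$ we mean Hausdorff measure, Hausdorff content, and perimeter. A \emph{Frostman measure} is a Borel measure $\mu\ge0$ with $\mu(B_r(x))\le r^{d-1}$ for all balls. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, every bounded Borel set $E$ carries such a measure with $\cH^{d-1}_\infty(E)\le N(d)\mu(E)$.

\subsection{Coefficients of bounded variation}
We enlarge $BV$ slightly in order to include piecewise H\"older coefficients. Fix $\delta\in(0,1)$. A bounded measurable function $A$ on $B_1$ belongs to $BV^\delta$ if there are $K\ge0$ and at most countably many real functions $F_i\in BV(B_1)$ such that
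\begin{equation}\label{bv}
|A(x)-A(y)|\le\sum_i|F_i(x)-F_i(y)|+K|x-y|^\delta\quad\text{for a.e. }x,y,
\end{equation}
and $K+\sum_i|DF_i|(B_1)<\infty$. The infimum of the last quantity is denoted by $[A]$. There are two main examples. If $A\in BV\cap L_\infty$, then $[A]\le N|DA|(B_1)$. If $B_1$ is partitioned into sets $\Omega_i$, and $A$ satisfies \eqref{ell} and has $C^\delta$ semi-norm at most $K$ on each of them, then
$$
[A]\le K+\nu^{-1}\sum_i\Per(\Omega_i;B_1).
$$

\subsection{Main results}
The first theorem says that the solution looks like a solution for a laminate at $\cH^{d-1}$-almost every point.

\begin{theorem}\label{thm1}
Let $A,g\in BV^\delta$ and $f\in L_2(B_1)$, and let $u$ be a weak solution to \eqref{eq} in $B_1$. Then for $\cH^{d-1}$-a.e.\ $x\in B_1$ there is a unit vector $\bn$ such that $A$, $g$, and $Du$ have one-sided limits $A^\pm$, $g^\pm$, and $\xi^\pm$ at $x$ in the direction $\bn$. They satisfy
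$$
\xi^+-\xi^-=a\otimes\bn\ \text{ for some }a\in\bR^n,\qquad (A^+\xi^+-g^+)\bn=(A^-\xi^--g^-)\bn.
$$
In particular, $\cH^{d-1}$-a.e.\ Lebesgue point of $(A,g)$ is a Lebesgue point of $Du$.
\end{theorem}

The second theorem bounds the size of the set where the gradient is large.

\begin{theorem}\label{thm2}
Under the same assumptions, let
$$
H=\|Du\|_{L_2(B_1)}+\|f\|_{L_2(B_1)}+\|g\|_{L_\infty(B_1)}+[g]>0.
$$
Then for every Frostman measure $\mu$,
\begin{equation}\label{log}
\int_{B_{1/2}}\log^+(\cM u/H)\,d\mu\le N(1+[A]),
\end{equation}
where $N=N(d,n,\nu,\delta)$. Consequently, for $t>1$,
\begin{equation}\label{content}
\cH^{d-1}_\infty\{x\in B_{1/2}:\cM u(x)>tH\}\le\frac{N(1+[A])}{\log t}.
\end{equation}
\end{theorem}

A scale-invariant bound on the variation gives a stronger conclusion.

\begin{theorem}\label{thm3}
Assume \eqref{bv}, and that $\sum_i|DF_i|(B_r(x)\cap B_1)\le Kr^{d-1}$ for all balls. If $\Div(ADu)=0$ in $B_1$, then for every Frostman measure $\mu$,
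\begin{equation}\label{power}
\int_{B_{1/2}}(\cM u)^p\,d\mu\le N\|Du\|^p_{L_2(B_1)},\qquad p=\frac1{N(1+K)},
\end{equation}
where $N=N(d,n,\nu,\delta)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega_1,\dots,\Omega_J$ be disjoint bounded Lipschitz domains which cover $B_1$ up to a null set. Assume that $A$ is $C^\delta$ in each $\Omega_i\cap B_1$ and that $\Div(ADu)=0$ in $B_1$. Then $Du|_{\Omega_i}$ has a nontangential limit at a.e.\ point of $\partial\Omega_i\cap B_1$. Its nontangential maximal function, with cones truncated at radius $1/4$, belongs to $L_p(\partial\Omega_i\cap B_{1/2})$ for some $p>0$ independent of $u$.
\end{corollary}

\begin{remark}\label{remsharp}
We show in Section \ref{sec7} that these results are sharp, already for scalar symmetric equations.

i) In \eqref{log}, $\log^+$ cannot be replaced by a function which grows faster. The order $1/K$ of the exponent in \eqref{power} cannot be improved as $K\to\infty$.

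ii) Theorem \ref{thm1} fails for some $A$ which belongs to $W^{\tau,1}$ for all $\tau<1$.

iii) There is an $A\in BV$ for which the exceptional set has Hausdorff dimension $d-1$, and $\int(\cM u)^p\,d\mu=\infty$ for some Frostman measure and all $p>0$.
\end{remark}

\begin{remark}
i) The results cover linear elasticity, where $A$ is positive only on symmetric matrices. Adding $\epsilon((\operatorname{tr}\xi)I-\xi^{\mathrm{T}})$ to $A\xi$ changes neither the system nor the transmission conditions, and gives \eqref{ell} for small $\epsilon>0$.

ii) Terms $\hat B^\alpha D_\alpha u+Cu$ with bounded coefficients can be included in $f$. Quasilinear systems with $A=A(x,u)$ H\"older in $x$ and Lipschitz in $u$ are also covered, with multiples of the components of $u$ as the $F_i$.

iii) If $u_t=\Div(A(x)Du)$, then $u$ is locally a smooth function of $t$ with values in $W^1_2$. Hence Theorems \ref{thm1} and \ref{thm2} apply locally at every time, with $f=u_t$. We do not treat moving interfaces.
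\end{remark}

\section{Some auxiliary estimates}\label{sec3}

We begin with two known results. The first is the estimate for flat laminates, which is a special case of \cite[Corollary 2.7]{Dong}.

\begin{lemma}\label{lemflat}
Let $A=A(x^d)$ satisfy \eqref{ell}, and let $\Div(ADv)=0$ in $B_r$. Then $V=(D_{x'}v,(ADv)e_d)$ satisfies
$$
\sup_{B_{r/2}}|V|+r^{1/2}[V]_{C^{1/2}(B_{r/2})}\le N(d,n,\nu)\|Dv\|_{2,B_r}.
$$
\end{lemma}

The second is due to David \cite[Proposition 2]{David}; see also David and Jerison \cite{DJ}.

\begin{lemma}\label{lemDJ}
Let $\Sigma\subset\bR^d$ be closed and $N_*\ge1$. Assume that for all $x\in\Sigma$ and $r>0$,
\begin{equation}\label{upper}
\cH^{d-1}(\Sigma\cap B_r(x))\le N_*r^{d-1},
\end{equation}
and $B_r(x)$ contains two balls of radius $r/N_*$ lying in different components of $\bR^d\setminus\Sigma$. Then for all such $x$ and $r$ there is a rotated graph $\Gamma$ of an $L$-Lipschitz function on $\bR^{d-1}$ such that
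\begin{equation}\label{big}
\cH^{d-1}(\Sigma\cap\Gamma\cap B_r(x))\ge r^{d-1}/N,
\end{equation}
where $L$ and $N$ depend only on $d$ and $N_*$.
\end{lemma}

An \emph{atom of size $k$} is a finite union $U$ of closed cubes, contained in a cube of side $k$, such that $\partial U$ lies in a set $\Sigma$ satisfying the assumptions of Lemma \ref{lemDJ}. Here $N_*=N_*(d)$ is fixed by the next lemma. The idea of working at the smallest scale at which a set fails to be quasiminimal is due to Young \cite{Young}. For other decompositions of this kind, see \cite{NY,SSS}.

\begin{lemma}\label{lematom}
Let $E$ be a finite union of closed cubes of a cubic lattice. Then $\chi_E=\sum_j\pm\chi_{U_j}$ a.e., where the $U_j$ are finitely many atoms whose sizes satisfy $\sum_jk_j^{d-1}\le N(d)\Per(E)$.
\end{lemma}

\begin{proof}
We may assume that the lattice is $\bZ^d$ and $E\ne\emptyset$. A box is a closed cube which is a union of lattice cubes. Let $\eta=\eta(d)>0$ be small. Call a box $C$ of side $k$ reducible if
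$$
\min\{\Per(E\setminus C),\Per(E\cup C)\}\le\Per(E)-\eta k^{d-1}.
$$
Let $E'$ be either $E$ or the closure of its complement. If $C$ is not reducible, then
\begin{equation}\label{irr}
\cH^{d-1}(\partial E\cap\operatorname{int}C)\le\eta k^{d-1}+\cH^{d-1}(E'\cap\partial C).
\end{equation}

Suppose that no box of side less than $k$ is reducible. Let $z\in E'\cap\bZ^d$ and $C_l=z+[-l,l]^d$. We claim that
\begin{equation}\label{dens}
|E'\cap C_l|\ge\eta l^d\quad\text{for }l=1,2,4,\dots,\quad l\le k/2.
\end{equation}
This is clear for $l=1$. If it fails for $2l\le k/2$, counting faces gives an integer $j\in[l,2l)$ with $\cH^{d-1}(E'\cap\partial C_j)\le N\eta l^{d-1}$. By \eqref{irr} and the isoperimetric inequality, $|E'\cap C_j|\le N\eta^{d/(d-1)}l^d<\eta l^d$. So it fails for $l$ as well, and the claim follows by induction.

Since $E$ is bounded, \eqref{dens} shows that a reducible box exists. Let $C$ be one with the smallest side $k$. Let $x\in\partial E$ and $r\le k$. By \eqref{irr}, $\cH^{d-1}(\partial E\cap B_r(x))\le Nr^{d-1}$. By \eqref{dens}, both $E$ and its complement fill a fixed fraction of $B_r(x)$. For bounded $r$, both facts follow directly from the lattice structure. The relative isoperimetric inequality now gives $\cH^{d-1}(\partial E\cap B_r(x))\ge r^{d-1}/N$. Hence the $\epsilon r$-neighborhood of $\partial E$ has measure at most $N\epsilon r^d$ in any ball of radius $r\le k$. Every such ball therefore contains a ball of radius $r/N$ which misses $\partial E$. If it is centered on $\partial E$, it contains one inside $E$ and one outside $E$.

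Let $\Pi$ be a hyperplane containing a face of $C$, and put
$$
\Sigma=\Pi\cup\partial C\cup(\partial E\cap C).
$$
Then \eqref{upper} holds. To find the two balls, let $x\in\Sigma$ and first let $r\le k$. If $B_{r/2}(x)\subset C$, use the two balls just found. If $B_{r/2}(x)$ meets $\partial C$, take one ball in $\operatorname{int}C\setminus\partial E$ and one outside $C\cup\Pi$. If it misses $C$, use the two sides of $\Pi$. The two sides of $\Pi$ also work for $r\ge10dk$, and the remaining radii reduce to $r=k$.

Thus $E\cap C$ and $C\setminus E$ are atoms of size $k$, up to null sets. Removing the first from $E$, or adding the second, lowers the perimeter by at least $\eta k^{d-1}\ge\eta$. We repeat this until the set is empty.
\end{proof}

From now on $L=L(d)$ is fixed. A \emph{graph} is a set $\Gamma=\{x^d=h(x')\}$, together with the rotated coordinates in which it is written, where $h$ is $L$-Lipschitz. Its sides are $\Omega^\pm=\{\pm(x^d-h(x'))>0\}$, and for a ball $B$ we write $B^\pm=B\cap\Omega^\pm$.

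Let $b\ge8$ be an integer, to be chosen in Lemma \ref{lemdecay}. Until Section \ref{sec6}, a \emph{cube} is a half-open cube $Q$ of the $b$-adic grid, with side $\ell(Q)$, center $x_Q$, and parent $\hat Q$. For $\lambda>1$, $\lambda Q$ is its closed concentric dilate. Let $B_Q$ be the ball with center $x_Q$ and radius $10d(1+L)\ell(Q)$. Note that $B_Q\subset\frac14B_{\hat Q}$. We say that $Q$ is \emph{near} $\Gamma$ if $5Q\cap\Gamma\ne\emptyset$. In this case $|B_Q^\pm|\ge|B_Q|/N(d)$.

Fix $s=(2d-1)/(2d-2)$, so that $1<s<d/(d-1)$. Define the semi-norms
\begin{align*}
\osc(F,B)&=\|F-(F)_B\|_{s,B},\\
\osc_\Gamma(F,B)&=\|F-(F)_{B^+}\chi_{B^+}-(F)_{B^-}\chi_{B^-}\|_{s,B}.
\end{align*}
In the rest of this section and in Section \ref{sec4}, $N=N(d,b)$.

\begin{lemma}\label{lemgraph}
Let $\Gamma$ be a graph. For a cube $P$ near $\Gamma$, let $\sum'$ denote the sum over all cubes $Q\subset P$ near $\Gamma$.

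i) For $F\in BV(\bR^d)$,
$$
{\sum}'\ell(Q)^{d-1}\osc_\Gamma(F,B_Q)\le N|DF|(NB_P).
$$

ii) There is a Lipschitz function $\varrho$, depending only on $\Gamma$, which vanishes on $\Gamma$, satisfies $1/2\le D_d\varrho\le|D\varrho|\le N(d)$, and obeys
$$
{\sum}'\ell(Q)^{d-1}\|D\varrho-(D\varrho)_{B_Q}\|_{2,B_Q}^2\le N\ell(P)^{d-1}.
$$
\end{lemma}

\begin{proof}
i) Let $I_0=(0,r)^{d-1}$ and $C=I_0\times(0,r)$. Tile $C$ by the sets $W_I=I\times(\ell(I)/2,\ell(I))$, where $I$ runs over the dyadic subcubes of $I_0$. If $I^*$ is the dyadic parent of $I$, then a.e.\ in $C$,
$$
F-(F)_{W_{I_0}}=\sum_I(F-(F)_{W_I})\chi_{W_I}+\sum_{I\ne I_0}\big((F)_{W_I}-(F)_{W_{I^*}}\big)\chi_{I\times(0,\ell(I))}.
$$
Put $\gamma=d/s-d+1>0$. Applying the Sobolev--Poincar\'e inequality to each term gives
$$
\|F-(F)_{W_{I_0}}\|_{L_s(C)}\le N\int_C(x^d)^\gamma\,d|DF|.
$$
We flatten $\Gamma$ by the map $x\mapsto(x',x^d-h(x'))$ and use this on both sides to get
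$$
\ell(Q)^{d-1}\osc_\Gamma(F,B_Q)\le N\int_{NB_Q}\Big(\frac{\dist(x,\Gamma)}{\ell(Q)}\Big)^\gamma d|DF|.
$$
For fixed $x$, the sum of the integrands over $Q$ is dominated by a geometric series. This proves i).

ii) We use a standard regularized change of variables; see \cite{Dahlberg}. Let $\eta$ be a smooth even probability density supported in the unit ball of $\bR^{d-1}$, and put
$$
\tilde h(x',t)=\int h\Big(x'-\frac{ty}{2(1+L)}\Big)\eta(y)\,dy.
$$
This function is even in $t$, and $|\tilde h_t|\le1/2$. So $\Phi(x',t)=(x',t+\tilde h(x',t))$ is bi-Lipschitz. Define $\varrho$ by $\varrho\circ\Phi=t$. Then
$$
D\varrho\circ\Phi=(-D_{x'}\tilde h,1)/(1+\tilde h_t).
$$
The functions $\tilde h_t$ and $tDD_{x'}\tilde h$ are convolutions of the bounded function $Dh$ with smooth kernels of mean zero, supported at scale $|t|$. By Plancherel's theorem, the measure
$$
d\pi=\big(|\tilde h_t|^2+|tDD_{x'}\tilde h|^2\big)\,dx'dt/|t|
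$$
gives mass at most $Nr^{d-1}$ to every ball of radius $r$ centered on $\{t=0\}$. We apply the weighted Poincar\'e inequality $\|G-(G)_C\|_{L_2(C)}\le N\|tDG\|_{L_2(C)}$ (see \cite{BS}) to $G=D_{x'}\tilde h$. It shows that the term corresponding to $Q$ is at most $N\int_{\Phi^{-1}(NB_Q)}|t|/\ell(Q)\,d\pi$. Summing as in i) finishes the proof.
\end{proof}

\section{A corona decomposition}\label{sec4}

Fix a Frostman measure $\mu$ and a cube $Q_0$ with $\mu(Q_0)>0$. Let $\cD$ be the family of cubes $Q\subset Q_0$ with $\mu(Q)>0$. A \emph{tree} is a family $T\subset\cD$ with a largest element $R_T$, its \emph{top}, such that $Q\in T$ and $Q\subset P\subset R_T$ imply $P\in T$.

Suppose that $\cD$ is partitioned into trees, and that all cubes of each tree $T$ are near a graph $\Gamma_T$. For $Q\in T$ we set
\begin{align*}
m(Q)&=\mu(R_T)\big(\ell(Q)/\ell(R_T)\big)^{d-1},\\
\omega_F(Q)&=\osc_{\Gamma_T}(F,B_Q)+\mathbf 1_{\{Q=R_T\}}\osc(F,B_{\hat Q}).
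\end{align*}
Clearly $m(Q)\le N\ell(Q)^{d-1}$. Decompositions into trees attached to Lipschitz graphs go back to David and Semmes \cite{DS}, and stopping at high density for non-doubling measures appears in \cite{Tolsa}. In the next proposition, no rectifiability of $\mu$ is assumed.

\begin{proposition}\label{propcor}
Let $F_i\in BV(\bR^d)$ be at most countably many compactly supported functions with $V=\sum_i|DF_i|(\bR^d)<\infty$. Then the trees and the graphs can be chosen so that $\mu(Q)\le2m(Q)$ for all $Q\in\cD$, and
\begin{equation}\label{corona}
\sum_i\sum_{Q\in\cD}m(Q)\,\omega_{F_i}(Q)\le NV.
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: Reduction to atoms.}
It suffices to consider finitely many functions which are constant on the cubes of a lattice. Indeed, for $i\le k$ replace $F_i$ by its averages over a lattice of mesh $1/k$. These have variation at most $N|DF_i|(\bR^d)$ and converge to $F_i$ in $L_s$. Suppose that a decomposition has been found for each $k$. Along a diagonal subsequence, each cube is eventually always a top or never a top, and the graph attached to it converges locally uniformly, together with its coordinates. By Fatou's lemma, the limiting decomposition has the required properties.

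By the coarea formula, Lemma \ref{lematom}, and the subadditivity of $\omega_F$ in $F$, it remains to prove
\begin{equation}\label{goal}
\sum_lc_l\sum_{Q\in\cD}m(Q)\,\omega_{\chi_{U_l}}(Q)\le NV.
\end{equation}
Here the $U_l$ are finitely many atoms of sizes $k_l$, the $c_l$ are positive, and $\sum_lc_lk_l^{d-1}\le NV$.

{\em Step 2: Pieces of graphs.}
Fix an atom $U_l$ and its set $\Sigma$. Go through the cubes $Q\in\cD$ satisfying
\begin{equation}\label{touch}
\ell(Q)\le k_l,\qquad 2Q\cap\partial U_l\ne\emptyset
\end{equation}
in order of nonincreasing side. If $3Q$ meets a piece already chosen for this atom, do nothing. Otherwise pick $z\in2Q\cap\partial U_l$, take $\Gamma$ from \eqref{big} for the ball $B_{\ell(Q)/2}(z)$, and choose the piece
$$
G=\Sigma\cap\Gamma\cap\overline{B_{\ell(Q)/2}(z)}\subset3Q.
$$
We give it the size $\ell(Q)$ and the weight $c_l$. The pieces of one atom are disjoint and lie in a ball of radius $Nk_l$. Enumerate the pieces of all atoms as $G_j$, with graphs $\Gamma_j$, sizes $r_j$, and weights $\lambda_j$. By \eqref{upper} and \eqref{big},
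\begin{equation}\label{pieces}
\sum_j\lambda_jr_j^{d-1}\le NV.
\end{equation}
Put
$$
\cA_j=\{Q\in\cD:\ell(Q)\le r_j,\ 3Q\cap G_j\ne\emptyset\},\qquad\lambda(Q)=\sum_{j:\,Q\in\cA_j}\lambda_j.
$$
The last sum is finite. Each $\cA_j$ is a union of at most $N$ trees whose tops have side $r_j$. By construction,
\begin{equation}\label{cover}
\sum_{l:\ \eqref{touch}\text{ holds}}c_l\le\lambda(Q).
\end{equation}

{\em Step 3: Choice of the graphs.}
We construct preliminary trees, starting with the top $Q_0$. Let $R$ be a top. If $\lambda(R)=0$, its tree is $\{R\}$, and its graph is a hyperplane through $x_R$. Otherwise consider the indices $j$ with $R\in\cA_j$. For $x\in R$, let $t_j(x)\le\infty$ be the number of cubes $Q\in\cA_j$ with $x\in Q\subset R$. Put
$$
p_{ij}=\mu\{x\in R:t_j(x)>t_i(x)\}/\mu(R).
$$
Since $p_{ij}+p_{ji}\le1$, we have $\sum_{i,j}\lambda_i\lambda_jp_{ij}\le\lambda(R)^2/2$. Hence there is an $i$ such that
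\begin{equation}\label{leader}
\sum_{j:\,R\in\cA_j}\lambda_jp_{ij}\le\lambda(R)/2.
\end{equation}
The tree of $R$ is $\{Q\in\cD:Q\subset R,\ 5Q\cap G_i\ne\emptyset\}$, and its graph is $\Gamma_i$. In both cases, let $\cN(R)$ be the family of maximal cubes of $\cD$ which lie in $R$ but are not in its tree. These are the tops of the next generation.

For every $j$ and every cube $P\subset R$ we have
\begin{equation}\label{pack}
\sum_{R'\in\cN(R)\cap\cA_j,\ R'\subset P}\ell(R')^{d-1}\le N_1\ell(P)^{d-1}
\end{equation}
with $N_1=N_1(d,b)$. This is trivial if $\lambda(R)=0$. Otherwise $5R'$ misses $G_i$ while $5\hat R'$ meets it, so $\dist(\cdot,G_i)$ is comparable to $\ell(R')$ on $4R'$. Thus the sets $4R'\subset4P$ have bounded overlap. Each of them contains a part of $\Gamma_j$ of area at least $\ell(R')^{d-1}/N$, and \eqref{pack} follows.

Choose $\vartheta\in(0,1)$ with $(2N_1)^\vartheta\le3/2$, and put
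$$
W(Q)=\mu(Q)^{1-\vartheta}\ell(Q)^{(d-1)\vartheta}\le N\ell(Q)^{d-1}.
$$
We claim that
\begin{equation}\label{tops1}
\sum_{\text{preliminary tops }R}\lambda(R)W(R)\le NV.
\end{equation}
Write
$$
\sum_{R'\in\cN(R)}\lambda(R')W(R')=\sum_j\lambda_j\sum_{R'\in\cN(R)\cap\cA_j}W(R').
$$

Suppose first that $R\in\cA_j$. A cube $R'\in\cN(R)\cap\cA_j$ is not in $\cA_i$, so $t_j>t_i$ on $R'$. By H\"older's inequality and \eqref{pack}, the inner sum is at most $p_{ij}^{1-\vartheta}N_1^\vartheta W(R)$. By Jensen's inequality and \eqref{leader}, these indices contribute at most $\frac34\lambda(R)W(R)$.

Now suppose that $R\notin\cA_j$. Then each $R'$ in the inner sum lies in a cube $P\in\cA_j$ of side $r_j$, and $\hat P$ belongs to the tree of $R$. In particular, $P$ determines $R$. By \eqref{pack}, the cubes $R'\subset P$ contribute at most $N\lambda_jW(P)$. The total of these contributions over all $R$ and $j$ is at most $NV$, by \eqref{pieces}. Also $\lambda(Q_0)W(Q_0)\le NV$. Summing a geometric series over the generations gives \eqref{tops1}.

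{\em Step 4: Stopping at high density.}
Let $\rho(Q)=\mu(Q)/\ell(Q)^{d-1}\le N$. We subdivide each preliminary tree, keeping its graph. Its top is a final top. Given a final top $R$, the maximal cubes $Q\subset R$ of the preliminary tree with $\rho(Q)>2\rho(R)$ are also final tops. This defines the final trees $T$, and $\mu(Q)\le2m(Q)$ holds.

Let $P$ belong to a preliminary tree. The final tops of this tree which lie strictly inside $P$ have density greater than $\rho(P)$, and the density more than doubles from one nested top to the next. So the final tops of this tree contained in $P$ have total mass at most
$$
N\mu(P)\log(N/\rho(P))\le N\mu(P)\rho(P)^{-\vartheta}=NW(P).
$$
A maximal cube in the intersection of $\cA_j$ with a preliminary tree either is the top of that tree or has side $r_j$. Hence \eqref{tops1} and \eqref{pieces} give
\begin{equation}\label{tops2}
\sum_T\lambda(R_T)\mu(R_T)\le NV.
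\end{equation}

{\em Step 5: Proof of \eqref{goal}.}
Fix an atom $U=U_l$ of size $k$. If $\ell(Q)>k$, then $\omega_{\chi_U}(Q)\le N(k/\ell(Q))^{d/s}$, and it is nonzero for at most $N$ cubes of each side. Since $d/s>d-1$, these cubes contribute at most $Nk^{d-1}$ to the inner sum in \eqref{goal}.

In each tree, group the cubes of side at most $k$ under the maximal ones $P$. By Lemma \ref{lemgraph} i) and \eqref{upper}, the group of $P$ contributes at most $Nm(P)$. It contributes nothing unless $B_{\hat P}$ meets $\partial U$, so we consider only such $P$. If $P$ is not a top, then $\ell(P)>k/b$, and these groups contribute at most $Nk^{d-1}$ in total. If $P$ is a top, then $m(P)=\mu(P)$. On a top with $2P\cap\partial U=\emptyset$, the function $\dist(\cdot,\partial U)$ is comparable to $\ell(P)$. These tops therefore have bounded overlap. They lie in a ball of radius $Nk$, so they also contribute at most $Nk^{d-1}$.

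The remaining tops satisfy \eqref{touch}. After multiplying by $c_l$ and summing in $l$, we bound their contribution by \eqref{cover} and \eqref{tops2}. The proposition is proved.
\end{proof}

We record a property of the weights. For $P\in\cD$ and $j\ge1$,
\begin{equation}\label{weights}
\sum_{Q\in\cD,\ Q\subset P,\ \ell(Q)=b^{-j}\ell(P)}m(Q)\le N_0\,j\,m(P),
\end{equation}
where $N_0=N_0(d)\ge1$ does not depend on $b$. Indeed, counting the cubes near a graph shows that the tree containing $P$ contributes at most $N(d)m(P)$. Any other tree $T$ which occurs contributes at most $N(d)\mu(R_T)$, and the tops of these trees have total mass at most $j\mu(P)\le2jm(P)$.

Put $\kappa=1/(2N_0)$. For a nonnegative function $a$ on $\cD$, write $\sum ma=\sum_{Q\in\cD}m(Q)a(Q)$. Using \eqref{weights} with $j=1$ level by level, we see that
\begin{equation}\label{sum}
\begin{gathered}
a(Q)\le\kappa a(\hat Q)+c_1(\hat Q)+c_2(Q)\quad\text{for all }Q\ne Q_0\\
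\text{implies}\quad\sum ma\le2\mu(Q_0)a(Q_0)+2N_0\sum m(c_1+c_2).
\end{gathered}
\end{equation}

\section{Systems with coefficients of bounded variation}\label{sec5}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. Unless stated otherwise, $N=N(d,n,\nu,\delta)$.

\subsection{Reductions}
We may assume that $H=1$. To remove $g$, add the component $u^0=x^1/\nu$ to $u$, and replace $A$ by the map
$$
(\xi^0,\xi)\mapsto(\xi^0,A\xi-\nu\xi^0_1g).
$$
This map satisfies \eqref{ell} with a constant depending only on $\nu$, and its semi-norm is at most $[A]+1$. The conclusions for the new system imply those for the old one. So we assume that
$$
g=0,\qquad\|Du\|_{L_2(B_1)}+\|f\|_{L_2(B_1)}\le1,
$$
and we put $\Lambda=1+[A]$.

Fix a Frostman measure $\mu$. Cover $B_{1/2}$ by $N$ cubes $Q_0$ of a fixed small side, with $B_{\hat Q_0}\subset B_{3/4}$. It suffices to work in one of them with $\mu(Q_0)>0$. Take $K$ and $F_i$ in \eqref{bv} with $K+\sum_i|DF_i|(B_1)\le\Lambda$. Subtract from each $F_i$ its mean, and multiply it by a cutoff function equal to $1$ on $B_{3/4}$. We apply Proposition \ref{propcor} to the resulting functions.

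For $Q\in T$, the sides $\Omega^\pm$ and the function $\varrho$ are those of $\Gamma_T$. Set
\begin{gather*}
A_Q^\pm=(A)_{B_Q^\pm},\qquad\theta(Q)=|A_Q^+-A_Q^-|,\\
\bn_Q=(D\varrho)_{B_Q},\qquad\beta(Q)=\|D\varrho-\bn_Q\|_{2,B_Q},\\
\omega(Q)=\omega_A(Q)+\ell(Q)+\varphi(Q)+\varphi(Q)^2,\quad\text{where }\varphi(Q)=\ell(Q)\|f\|_{2,B_Q},\\
\sigma(Q)=\min\Big\{1,\sum_{P\in T,\,P\supset Q}\omega(P)\Big\}>0.
\end{gather*}
The quantities $\omega_A$, $\theta$, and $\beta$ are bounded. If $Q'\in\cD$ is a child of $Q$, then
\begin{equation}\label{Achange}
|A^\pm_{Q'}-A^\pm_Q|\le N\big(\omega_A(Q)+\omega_A(Q')\big).
\end{equation}
If $Q'$ is a top, we also have
\begin{equation}\label{thetatop}
\theta(Q)+\theta(Q')\le N\omega_A(Q'),
\end{equation}
and similarly $\theta(Q_0)\le N\omega_A(Q_0)$. It follows that $\theta\le N\sigma$.

We claim that
\begin{equation}\label{budget}
\sum m(\omega+\sigma\beta^2)\le N\Lambda.
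\end{equation}
By \eqref{bv}, $\omega_A\le N\sum_i\omega_{F_i}+NK\ell^\delta$, and the first term is controlled by \eqref{corona}. By \eqref{weights}, $\sum m\ell^\gamma\le N(\gamma)$ for every $\gamma>0$. The sum of $m\varphi^2$ over the cubes of side $\ell$ is at most $N\ell$, and $\varphi\le\ell^{1/2}+\ell^{-1/2}\varphi^2$. This bounds $\sum m\omega$. Finally, by Lemma \ref{lemgraph} ii),
$$
\sum m\sigma\beta^2\le\sum_T\sum_{P\in T}\omega(P)\sum_{Q\in T,\,Q\subset P}m(Q)\beta(Q)^2\le N\sum m\omega.
$$

\subsection{Estimate of the excess}
Let $\xi\in\bR^{n\times d}$. By \eqref{ell}, there is a unique $a=a_Q(\xi)\in\bR^n$ such that
\begin{equation}\label{trans}
\big(A_Q^+(\xi+a\otimes\bn_Q)-A_Q^-\xi\big)\bn_Q=0.
\end{equation}
It is linear in $\xi$, and $|a|\le N\theta(Q)|\xi|$. The corresponding laminate profile is
$$
\cP_Q\xi=\xi+\chi_{\Omega^+}\,a_Q(\xi)\otimes\bn_Q.
$$
Define $q\in(1,s)$ by $1/q=1/2+1/(2s)$, and put
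\begin{gather*}
\xi_Q=(Du)_{B_Q^-},\qquad M(Q)=1+\max_{Q\subset P\subset Q_0}\|Du\|_{2,B_P},\\
e(Q)=\frac{\|Du-\cP_Q\xi_Q\|_{2,B_Q}}{M(Q)},\qquad w(Q)=\frac{\|Du-\cP_Q\xi_Q\|_{q,B_Q}}{M(Q)}.
\end{gather*}
Then $w\le e\le N$ and $M(Q_0)\le N$. Since $\cP_Q\xi=\xi$ on $B_Q^-$, for $r\in\{q,2\}$ we have
\begin{equation}\label{best}
\|Du-\cP_Q\xi_Q\|_{r,B_Q}\le N\inf_\xi\|Du-\cP_Q\xi\|_{r,B_Q},
\end{equation}
with $N$ independent of $b$. For a child $Q'$ of $Q$ we have $M(Q)\le M(Q')\le NM(Q)$ and
\begin{equation}\label{xistep}
|\xi_{Q'}-\xi_Q|\le NM(Q)\big(w(Q)+\omega(Q')\big).
\end{equation}
Here we used $B^-_{Q'}\subset B_Q^-$ if the two cubes are in the same tree, and \eqref{thetatop} otherwise.

\begin{lemma}\label{lemdecay}
There is a choice of $b=b(d,n,\nu)$ such that, for every $Q\in\cD$ and every child $Q'\in\cD$,
\begin{align}
e(Q')&\le\kappa e(Q)+N\big(\sqrt{\omega(Q)}+\sqrt{\omega(Q')}\big)+N\theta(Q)\beta(Q),\label{dece}\\
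w(Q')&\le\kappa w(Q)+N\big(\omega(Q)+\omega(Q')+e(Q)^2\big)+N_2\theta(Q)\big(\beta(Q)+e(Q)\big),\label{decw}
\end{align}
where $N$ and $N_2$ depend only on $d,n,\nu$.
\end{lemma}

\begin{proof}
In this proof $N$ does not depend on $b$, while $N_b$ may. The argument uses no property of the decomposition except that cubes are near their graphs, so $b$ can be fixed before Proposition \ref{propcor} is applied. We omit the argument $Q$, and write $B=B_Q$, $B'=B_{Q'}$, and $\xi=\xi_Q$. Since $e$ and $w$ are bounded, we may assume that $\omega+\theta\beta\le\epsilon_0$, where $\epsilon_0\in(0,1)$ will be chosen after $b$.

We first turn the profile into an approximate solution. Let $a=a_Q(\xi)$ and $\Xi=A^+(\xi+a\otimes\bn)-A^-\xi$. Then $\Xi\bn=0$ and $|a|+|\Xi|\le N\theta M$. With $\varrho^+=\max(\varrho,0)$, put
$$
u_0=\xi x+a\varrho^+,\qquad J_0=A^-\xi+|\bn|^{-2}\big((\bn\cdot D\varrho^+)\Xi-(\Xi D\varrho^+)\otimes\bn\big).
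$$
Then $\Div J_0=0$. Let $\bar A=A^\pm$ on $\Omega^\pm$. If $D\varrho$ is replaced by $\bn$, then $Du_0$ becomes $\cP_Q\xi$ and $J_0$ becomes $\bar A\cP_Q\xi$. Hence
\begin{gather*}
|Du_0-\cP_Q\xi|\le NM\theta|D\varrho-\bn|,\\
|ADu_0-J_0|\le NM\big(|A-\bar A|+\theta|D\varrho-\bn|\big).
\end{gather*}
Since $A$ is bounded, $\|A-\bar A\|_{2s,B}\le N\sqrt\omega$. In $B$, $f$ is the divergence of a field whose norm $\|\cdot\|_{2,B}$ is at most $N\varphi$. Therefore $v=u-u_0$ solves $\Div(ADv)=\Div G$ in $B$, where
$$
\|G\|_{2,B}\le NM(\sqrt\omega+\theta\beta),\qquad\|G\|_{q,B}\le NM(\omega+\theta\beta).
$$

{\em Step 1: The $L_2$ estimate.}
Let $v_1$ solve the same equation as $v$, with $v_1=0$ on $\partial B$, and let $v_2=v-v_1$. Then $\|Dv_1\|_{2,B}\le N\|G\|_{2,B}$, and
$$
\|Dv_2\|_{2,B}\le E:=NM(e+\sqrt\omega+\theta\beta).
$$
By Meyers' estimate (see \cite[Chapter V]{Giaq}), $\|Dv_2\|_{r,\frac12B}\le NE$ for some $r>2$ depending only on $d,n,\nu$.

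By the Poincar\'e inequality, there is an affine function $l$ with $Dl=\bn$ and $\|\varrho-l\|_{2,B}\le N\beta\ell(Q)$. Let $Z$ be the symmetric difference of $\Omega^+$ and $\{l>0\}$ in $B$. On $Z$ we have $|l|\le|\varrho-l|$. Splitting $Z$ according to whether $|l|\le\sqrt\beta\,\ell(Q)$, we get $|Z|\le N\sqrt\beta\,|B|$. Let $A^0=A^\pm$ on $\{\pm l>0\}$. The functions $A-A^0$ and $\theta\chi_Z$ are bounded, and their norms $\|\cdot\|_{1,B}$ are at most $N\sqrt{\epsilon_0}$.

Let $v_3$ solve $\Div(A^0Dv_3)=0$ in $\frac12B$, with $v_3=v_2$ on the boundary. The energy estimate and H\"older's inequality give
$$
\|Dv_2-Dv_3\|_{2,\frac12B}\le o(1)E,
$$
where $o(1)\to0$ as $\epsilon_0\to0$, at a rate depending only on $d,n,\nu$. Apply Lemma \ref{lemflat} to $v_3$. The value at $x_{Q'}$ of its tangential derivatives and normal flux determines a matrix $\xi'$, with $|\xi'|\le NE$, such that
$$
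|Dv_3-\xi'-\chi_{\{l>0\}}a_Q(\xi')\otimes\bn|\le Nb^{-1/2}E\quad\text{in }B'.
$$
This flat profile differs from $\cP_Q\xi'$ by at most $NE\theta\chi_Z$. Altogether,
\begin{equation}\label{step1}
\|Du-\cP_Q(\xi+\xi')\|_{2,B'}\le\big(Nb^{-1/2}+N_b\,o(1)\big)Me+N_bM(\sqrt\omega+\theta\beta).
\end{equation}

{\em Step 2: The $L_q$ estimate.}
Here we compare with constant coefficients. We have $\Div(A^-Dv)=\Div G'$ with $G'=G+(A^--A)Dv$. Since $\|A-A^-\|_{2s,B}\le N(\theta+\sqrt\omega)$, H\"older's inequality gives
$$
\|G'\|_{q,B}\le NM\gamma,\qquad\gamma:=\omega+e^2+\theta(\beta+e).
$$
Solve $\Div(A^-Dv_4)=\Div(G'\chi_B)$ in $\bR^d$. The Calder\'on--Zygmund estimate gives $\|Dv_4\|_{q,B}\le NM\gamma$. The function $v_5=v-v_4$ solves a homogeneous system with constant coefficients in $B$. Hence
$$
|Dv_5|+\ell(Q)|D^2v_5|\le NM(w+\gamma)\quad\text{in }\tfrac12B.
$$
Let $\xi''=Dv_5(x_{Q'})$. Since $w\le e$, we have $|\xi''-\cP_Q\xi''|\le N\theta|\xi''|\le NM\gamma$. Thus
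\begin{equation}\label{step2}
\|Du-\cP_Q(\xi+\xi'')\|_{q,B'}\le Nb^{-1}Mw+N_bM\gamma.
\end{equation}

{\em Step 3: Change of the profile.}
For every matrix $\zeta$,
\begin{equation}\label{Pchange}
|\cP_{Q'}\zeta-\cP_Q\zeta|\le N_b|\zeta|\big(\omega_A(Q)+\omega_A(Q')+\theta\beta\big).
\end{equation}
If $Q'$ is a top, this follows from \eqref{thetatop}. Otherwise it follows from \eqref{Achange} and $|\bn_{Q'}-\bn_Q|\le N_b\beta$, because $a_Q(\zeta)\otimes\bn_Q$ is obtained by applying to $(A_Q^+-A_Q^-)\zeta$ a linear map which depends smoothly on $(A_Q^+,\bn_Q)$.

We use \eqref{Pchange} with $\zeta=\xi+\xi'$ and $\zeta=\xi+\xi''$, both of which are bounded by $NM$. Note that $\omega_A\le N\min(\omega,\sqrt\omega)$. We combine this with \eqref{step1} and \eqref{step2}, apply \eqref{best} to $Q'$, and divide by $M(Q')\ge M$. Choosing first $b$ large and then $\epsilon_0$ small gives \eqref{dece} and \eqref{decw}.
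\end{proof}

We square \eqref{dece} and use $2\kappa^2\le\kappa$, \eqref{sum}, and \eqref{budget} to get
\begin{equation}\label{esum}
\sum me^2\le N\Lambda.
\end{equation}

Next we split $w$ into a part proportional to the jump of $A$ and a summable part. Let $w_1=0$ at the tops. If $Q'$ is a child of $Q$ in the same tree, let
$$
w_1(Q')=\kappa w_1(Q)+N_2\theta(Q)\big(\beta(Q)+e(Q)\big).
$$
Put $w_2=(w-w_1)^+$, so that $w\le w_1+w_2$. We claim that
\begin{equation}\label{wsum}
\sum m\big(w_1^2/\sigma+w_2+\beta w\big)\le N\Lambda.
\end{equation}
Within a tree, $\sigma$ does not decrease from parent to child, and $\theta\le N\sigma$. Hence $w_1\le N\sigma$, and
$$
(w_1^2/\sigma)(Q')\le\kappa\,(w_1^2/\sigma)(Q)+N(\sigma\beta^2+e^2)(Q).
$$
By \eqref{decw},
$$
w_2(Q')\le\kappa w_2(Q)+N\big(\omega(Q)+\omega(Q')+e(Q)^2\big)+N\sigma(Q)\mathbf 1_{\{Q'\text{ is a top}\}}.
$$
The tops whose parents belong to a given tree are disjoint, and $m=\mu$ at tops. Therefore
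$$
\sum_{R_T\ne Q_0}m(R_T)\sigma(\hat R_T)\le\sum_{P\in\cD}\omega(P)\mu(P)\le N\Lambda.
$$
Now \eqref{sum} bounds the first two terms in \eqref{wsum}. For the third, use $\beta w\le\sigma\beta^2+w_1^2/\sigma+Nw_2$.

\subsection{Estimate of the mean gradient}
Since $w_1$ is only square summable, we cannot add up the inequalities \eqref{xistep}. The next lemma supplies the cancellation. We average the Cauchy data and divide by the averaged normal, in a way similar to the adapted martingales of \cite{CJS}.

\begin{lemma}\label{lemmart}
Let $S$ be a finite tree with top $R$, contained in one of the trees $T$. Assume that $M\le N_3M(R)$ on $S$. Put
$$
X_S(x)=\max_{Q\in S,\ x\in Q}\Big(\frac{|\xi_Q-\xi_R|}{M(R)}+w(Q)\Big)\quad\text{for }x\in R,
$$
and $X_S=0$ elsewhere. Then for every $\tau>0$,
$$
\int X_S\,d\mu\le\tau\mu(R)+N\sum_{Q\in S}m(Q)\big(w_1^2/\tau+w_2+\omega+\beta w\big)(Q),
$$
where $N$ also depends on $N_3$.
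\end{lemma}

\begin{proof}
We divide $u$ and $f$ by $M(R)\ge1$, keeping the numbers $w$, $w_1$, $w_2$, and $\omega$ as they are. We use the coordinates of $\Gamma=\Gamma_T$.

{\em Step 1: Cauchy data.}
Let $\tilde\psi$ be a Lipschitz function with compact support in $B_1$, and let $\psi(x')=\tilde\psi(x',h(x'))$. Define
\begin{align*}
V_\alpha(\psi)&=\int_{\Omega^-}\big(D_\alpha u\,D_d\tilde\psi-D_du\,D_\alpha\tilde\psi\big)\,dx,\quad\alpha<d,\\
V_d(\psi)&=\int_{\Omega^-}\big((ADu)D\tilde\psi+f\tilde\psi\big)\,dx,\\
\bn(\psi)&=\int_{\Omega^-}D\tilde\psi\,dx=\int\psi\,(-Dh,1)\,dx'.
\end{align*}
If $\psi=0$, then $\tilde\psi\chi_{\Omega^-}$ is a Lipschitz test function, and all these integrals vanish. So $V=(V_1,\dots,V_d)$ and $\bn$ are linear functionals of $\psi$ alone.

For a constant $A$ satisfying \eqref{ell}, a vector $\bn$, and a matrix $\xi$ with columns $\xi_\alpha$, let
$$
\sB(A,\bn)\xi=\big((\bn^d\xi_\alpha-\bn^\alpha\xi_d)_{\alpha<d},\ (A\xi)\bn\big).
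$$
This is linear in $\bn$. If $\bn^d=1$ and $\sB(A,\bn)\xi=0$, then $\xi=\xi_d\otimes\bn$ and $A\xi\cdot\xi=0$, so $\xi=0$. By compactness, $\sB(A,\bn)^{-1}$ is uniformly bounded when $\bn^d=1$ and $|\bn|\le1+L$.

{\em Step 2: A random walk.}
Let $r_k=b^{-k}\ell(R)$. Let $Y_0$ be uniformly distributed in the ball $\{|y-x_R'|\le3dr_0\}$ of $\bR^{d-1}$. Let $Z_0,Z_1,\dots$ have a fixed smooth density supported in the unit ball, all these variables being independent. Put
$$
Y_{k+1}=Y_k+r_kZ_k,\qquad Y_\infty=\lim_{k\to\infty}Y_k,
$$
and let $\bE_k$ be the expectation conditioned on $Y_0,\dots,Y_k$. The density $\psi_k$ of $\sum_{j\ge k}r_jZ_j$ is supported in $\{|y|<2r_k\}$, satisfies $|\psi_k|+r_k|D\psi_k|\le Nr_k^{1-d}$, and
\begin{equation}\label{refine}
\bE_k\,\psi_{k+1}(\cdot-Y_{k+1})=\psi_k(\cdot-Y_k).
\end{equation}

We say that $Q\in S$ is \emph{visited} at time $k$ if $\ell(Q)=r_k$ and $|Y_k-x_Q'|\le3dr_k$. This has probability at most $Nm(Q)/m(R)$. Let $k_*\ge1$ be the first time at which no cube is visited. For $k<k_*$, let $P_k$ be the first cube visited at time $k$, in a fixed enumeration of $S$. The event
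$$
\cE_Q=\{|Y_\infty-x_Q'|\le\ell(Q)\}
$$
has probability comparable to $m(Q)/m(R)$. On this event, $Q$ and all its ancestors in $S$ are visited.

For $k\le k_*$, let $V^{(k)}$ and $\bn_k$ be the values of $V$ and $\bn$ at $\psi_k(\cdot-Y_k)$. We compute them with
$$
\tilde\psi_k(x)=\psi_k(x'-Y_k)\big(1-|x^d-h(x')|/r_k\big)^+.
$$
Let $A_k$ be the average of $A$ over $\{|x'-Y_k|<2r_k,\ -r_k<x^d-h(x')<0\}$, and put
$$
\sB_k=\sB(A_k,\bn_k),\qquad\zeta_k=\sB_k^{-1}V^{(k)}.
$$

{\em Step 3: The increments of $\zeta_k$.}
Let $k<k_*$, let $Q$ be visited at time $k$, and let $j\in\{k,k+1\}$. The support of $\tilde\psi_j$ lies in $B_Q$, and the set defining $A_j$ lies in $B_Q^-$. Hence $|A_j-A_Q^-|\le N\omega_A(Q)$. Replacing $Du$ by $\xi_Q$, $A$ by $A_j$, and $f$ by $0$ in the integrals defining $V^{(j)}$ produces $\sB_j\xi_Q$. Therefore
\begin{equation}\label{close}
|\zeta_j-\xi_Q|\le N(w+\omega)(Q).
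\end{equation}
Since $\varrho\chi_{\Omega^-}$ is Lipschitz,
$$
\int_{\Omega^-}\big(D_\alpha\varrho\,D_d\tilde\psi_j-D_d\varrho\,D_\alpha\tilde\psi_j\big)\,dx=0.
$$
Replacing $D\varrho$ by $\bn_Q$ gives $|\bn_j-\bn_Q/\bn_Q^d|\le N\beta(Q)$. So $|\bn_{k+1}-\bn_k|\le N\beta(Q)$.

Now take $Q=P_k$. We have
\begin{align*}
\sB_k(\zeta_{k+1}-\zeta_k)&=V^{(k+1)}-V^{(k)}-(\sB_{k+1}-\sB_k)\zeta_{k+1}\\
&=V^{(k+1)}-V^{(k)}-\sB(A_k,\bn_{k+1}-\bn_k)\xi_Q+\mathrm{Err},
\end{align*}
where, by the preceding estimates,
$$
|\mathrm{Err}|\le N\omega_A+N(\omega_A+\beta)(w+\omega)\le N(\omega+\beta w)(Q).
$$
By \eqref{refine} and linearity, the other terms in the last line have conditional mean zero. Thus, for $k<k_*$,
\begin{equation}\label{drift}
|\zeta_{k+1}-\zeta_k|\le N(w+\omega)(P_k),\qquad|\bE_k(\zeta_{k+1}-\zeta_k)|\le N(\omega+\beta w)(P_k).
\end{equation}

If $w_1\le w_2+\omega$ at $P_k$, the increment is at most $N(w_2+\omega)(P_k)$. Otherwise it is the sum of its conditional mean and a martingale difference bounded by $Nw_1(P_k)$. Which case occurs is known at time $k$. Doob's inequality and \eqref{drift} give $\max_{k\le k_*}|\zeta_k-\zeta_0|\le X_1+X_2$, where
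\begin{equation}\label{moments}
m(R)\,\bE X_1^2\le N\sum_Smw_1^2,\qquad m(R)\,\bE X_2\le N\sum_Sm(w_2+\omega+\beta w).
\end{equation}
Add $Nw_1(R)+N(\sum_Sw_1^2\mathbf 1_{\cE_Q})^{1/2}$ to $X_1$, and add $N(w_2+\omega)(R)+N\sum_S(w_2+\omega)\mathbf 1_{\cE_Q}$ to $X_2$. Then \eqref{moments} still holds, and by \eqref{close}, for every $Q\in S$,
\begin{equation}\label{onevent}
|\xi_Q-\xi_R|+w(Q)\le X_1+X_2\quad\text{on }\cE_Q.
\end{equation}

{\em Step 4: Return to $\mu$.}
Fix $t>0$, and consider the cubes $Q\in S$ for which the left-hand side of \eqref{onevent} exceeds $t$. By Vitali's procedure, choose among them cubes $P$ with disjoint balls $\{|y-x_P'|\le\ell(P)\}$, such that the ball of each $Q$ meets the ball of some $P$ with $\ell(P)\ge\ell(Q)$. The ancestor of $Q$ of side $\ell(P)$ belongs to $T$, so it has mass at most $2m(P)$. Since it is near $\Gamma$, there are at most $N$ such ancestors for each $P$. The events $\cE_P$ are disjoint. Hence
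$$
\mu\{X_S>t\}\le N\sum_Pm(P)\le Nm(R)\,\bP\{X_1+X_2>t\}.
$$
We use this and \eqref{moments} for $t>\tau$, use the bound $\mu(R)$ for $t\le\tau$, and integrate in $t$. The lemma is proved.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
Both theorems follow from a bound on the number of scales at which the profile changes appreciably. For $\epsilon\in(0,1/2]$, define a family $\cJ_\epsilon\subset\cD$ as follows. It contains $Q_0$. With each cube $P$ it contains the \emph{successors} of $P$, which are the maximal cubes $Q\subsetneq P$ of $\cD$ such that
$$
e(Q)>\epsilon\quad\text{or}\quad|\xi_Q-\xi_P|>\epsilon M(P).
$$
If $Q\subsetneq P$ lies in no successor, then $\|Du\|_{2,B_Q}\le NM(P)+M(Q)/2$, and the same bound holds for the cubes between $Q$ and $P$. Consequently,
\begin{equation}\label{Mbound}
M(Q)\le N_3M(P)
\end{equation}
for every $Q\subset P$ in $\cD$ which is not strictly contained in a successor of $P$. Here $N_3$ does not depend on $\epsilon$.

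\begin{proposition}\label{propjump}
We have $\sum_{P\in\cJ_\epsilon}\mu(P)\le N(d,n,\nu,\delta,\epsilon)\Lambda$.
\end{proposition}

\begin{proof}
We consider only cubes of side at least $r>0$, and obtain a bound independent of $r$. Denote the corresponding finite sum by $I$. Cut the trees $T$ into smaller trees $S$ by declaring two more kinds of cubes to be tops: the cubes of $\cJ_\epsilon$, and the cubes $Q$ with $\lfloor\log_2\sigma(Q)\rfloor>\lfloor\log_2\sigma(\hat Q)\rfloor$. On each $S$ we then have $M\le N_3M(R_S)$ and $\sigma\le2\sigma(R_S)$.

Fix $x$ and $T$, and consider the tops $R_S\in T\setminus\cJ_\epsilon$ which contain $x$. Their values of $\sigma$ lie in different dyadic intervals, so they add up to at most $4\sum_{Q\in T,\,x\in Q}\omega(Q)$. At the tops in $\cJ_\epsilon$ we use $\sigma\le1$. This gives
$$
\sum_S\sigma(R_S)\mu(R_S)\le I+N\Lambda.
$$
Let $\tau_0\in(0,1)$, and apply Lemma \ref{lemmart} with $\tau=\tau_0\sigma(R_S)$. By \eqref{budget} and \eqref{wsum},
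\begin{equation}\label{Xsum}
\sum_S\int X_S\,d\mu\le\tau_0I+N\Lambda/\tau_0.
\end{equation}

Let $P'$ be a successor of $P$ with $e(P')\le\epsilon$, and let $x\in P'$. The chain of cubes from $P$ to the parent of $P'$ splits into blocks, each of which lies in one tree $S$ and starts at its top. We use the definition of $X_S$ within each block, and \eqref{xistep} at its end, to get
$$
\epsilon<\frac{|\xi_{P'}-\xi_P|}{M(P)}\le N\sum_{S\text{ in the chain}}X_S(x)+N\sum_{P'\subset Q\subsetneq P}\omega(Q).
$$
For fixed $x$, different cubes $P'$ use different trees $S$ and different cubes $Q$. We sum over $P'$ and integrate. The cubes with $e(P')>\epsilon$ are controlled by \eqref{esum}. With \eqref{Xsum} this gives
$$
I\le\mu(Q_0)+N\epsilon^{-2}\Lambda+N\epsilon^{-1}\big(\tau_0I+\Lambda/\tau_0\big).
$$
It remains to take $\tau_0=\epsilon/(2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
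For $\mu$-a.e.\ $x\in Q_0$, all cubes $Q$ with $x\in Q\subset Q_0$ belong to $\cD$. Let $j(x)$ be the number of those which belong to $\cJ_{1/2}$. By \eqref{Mbound},
$$
\cM u(x)\le N\sup_{Q\ni x}M(Q)\le NN_3^{j(x)}.
$$
Proposition \ref{propjump} gives $\int j\,d\mu\le N\Lambda$, which proves \eqref{log}. The set in \eqref{content} is open, so \eqref{content} follows from Frostman's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set where the conclusion fails is a Borel set, because the conclusion can be tested, up to an arbitrarily small error, on a countable dense set of admissible $(\bn,A^\pm,\xi^\pm)$. By Frostman's lemma, scaling, and covering, it suffices to prove the conclusion at $\mu$-a.e.\ $x\in Q_0$.

Let $Q_0\supset Q_1\supset\cdots$ be the cubes containing $x$. By \eqref{budget} and \eqref{esum}, for $\mu$-a.e.\ $x$,
\begin{equation}\label{ae}
\sum_k(\omega+\sigma\beta^2+e^2)(Q_k)<\infty.
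\end{equation}
By Proposition \ref{propjump}, we may also assume that for each $j\ge2$ only finitely many $Q_k$ belong to $\cJ_{1/j}$. Then $M(Q_k)$ is bounded, and $\xi_{Q_k}$ is a Cauchy sequence. Call its limit $\xi^-$. By \eqref{Achange} and \eqref{ae}, $A^\pm_{Q_k}$ converge to limits $A^\pm$. Moreover,
\begin{equation}\label{limit}
\omega_A(Q_k)+\|Du-\cP_{Q_k}\xi^-\|_{2,B_{Q_k}}\to0.
\end{equation}

If $A^+=A^-$, then $\theta(Q_k)\to0$. By \eqref{limit}, $A$ and $Du$ converge in the mean square at $x$ to $A^-$ and $\xi^-$. The conclusion holds with any $\bn$.

Suppose that $A^+\ne A^-$. By \eqref{thetatop}, only finitely many $Q_k$ are tops. So $Q_k$ eventually stays in one tree $T$, and $x\in\Gamma_T$. Since $\theta\le N\sigma$, \eqref{ae} gives $\beta(Q_k)\to0$. There are countably many graphs, and $\mu$ vanishes on $\cH^{d-1}$-null sets. By Rademacher's theorem, we may therefore assume that $\Gamma_T$ has a tangent plane at $x$. Let $\bn$ be its upward unit normal.

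The functions $y\mapsto\varrho(x+\ell(Q_k)y)/\ell(Q_k)$ are uniformly Lipschitz and vanish on the rescaled graphs. Since $\beta(Q_k)\to0$, they differ from $\bn_{Q_k}\cdot y$ by $o(1)$, uniformly in $B_1$. Hence $\bn_{Q_k}/|\bn_{Q_k}|\to\bn$. By \eqref{trans}, $a_{Q_k}(\xi^-)\otimes\bn_{Q_k}$ converges to a matrix $a\otimes\bn$, and $\xi^+=\xi^-+a\otimes\bn$ satisfies $(A^+\xi^+)\bn=(A^-\xi^-)\bn$. Finally, the rescaled sets $\Omega^\pm$ converge to the half-spaces $\{\pm y\cdot\bn>0\}$. So \eqref{limit} shows that $A^\pm$ and $\xi^\pm$ are the one-sided limits of $A$ and $Du$. The theorem is proved.
\end{proof}

\section{Systems with interfaces of bounded density}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
We iterate \eqref{content} as in the proof of the John--Nirenberg inequality. If any ball contained in $B_1$ is rescaled to the unit ball, the new coefficients satisfy $[A]\le2K$.

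In this proof the cubes are dyadic. Let $3Q\subset B_1$, and put $a(P)=\|Du\|_{2,3P}$ for $P\subset Q$. Given a large $t$, call $P$ bad if $a(P)>ta(Q)$. Bad cubes satisfy $\ell(P)\le t^{-2/d}\ell(Q)$. Applying \eqref{content} in $N$ balls of radius $\ell(Q)$ centered in $Q$, we see that the union of the bad cubes has content at most
$$
N(1+K)\ell(Q)^{d-1}/\log(t/N).
$$
Take $\log t$ to be a large multiple of $1+K$. Then this union is covered by disjoint dyadic cubes $P_j\subset Q$ with
$$
\sum_j\ell(P_j)^{d-1}\le\tfrac12\ell(Q)^{d-1}.
$$
If a maximal bad cube is covered by smaller $P_j$, we replace them by that cube, which does not increase the sum. Now every bad cube lies in some $P_j$. In particular, the parents of the $P_j$ are not bad. Thus $a(P)\le2^{d/2}ta(Q)$ for every $P\subset Q$ which is not strictly contained in some $P_j$.

Repeat this in each $P_j$. After $k$ steps we have $\sup_{x\in P\subset Q}a(P)\le(2^{d/2}t)^ka(Q)$ outside a set of $\mu$-measure at most $N2^{-k}$. Covering $B_{1/2}$ by $N$ such cubes $Q$, we obtain
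$$
\mu\big\{x\in B_{1/2}:\cM u(x)>N(2^{d/2}t)^k\|Du\|_{L_2(B_1)}\big\}\le N2^{-k},\qquad k\ge0.
$$
This gives \eqref{power} whenever $(2^{d/2}t)^p\le\sqrt2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorems \ref{thm1} and \ref{thm3} apply with $F_i=\nu^{-1}\chi_{\Omega_i}$. A multiple of the surface measure of $\partial\Omega_i$ is a Frostman measure. Let $x\in\partial\Omega_i$, and let $y\in\Omega_i$ be such that $r=\dist(y,\partial\Omega_i)$ is comparable to $|y-x|$ and $B_r(y)\subset B_1$. For any matrix $\xi$, the interior Schauder estimate gives
\begin{equation}\label{schauder}
|Du(y)-\xi|\le N\|Du-\xi\|_{2,B_{r/2}(y)}+N|\xi|r^\delta,
\end{equation}
where $N$ also depends on the H\"older semi-norm of $A$. With $\xi=0$, this bounds the nontangential maximal function by a multiple of $\cM u$.

Now let $x$ be a point at which $\partial\Omega_i$ has a tangent plane and the conclusion of Theorem \ref{thm1} holds. If $A^+=A^-$, then $\xi^+=\xi^-$. Otherwise, since $A|_{\Omega_i}$ has a limit at $x$, the tangent half-space of $\Omega_i$ is one of the two half-spaces in Theorem \ref{thm1}. In both cases $Du|_{\Omega_i}$ converges in the mean square at $x$ to some $\xi$. By \eqref{schauder}, it converges nontangentially.
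\end{proof}

\section{Examples}\label{sec7}

We prove the assertions of Remark \ref{remsharp} by iterating a radial stretch, as in familiar constructions of quasiconformal maps; see \cite{Astala}. Let $n=1$ and $d=2$. For $d>2$, one adds variables on which nothing depends, and takes the product of $\mu$ with Lebesgue measure on a small cube.

Start with the disk $B_{1/4}$, of generation $0$. The children of a disk $B_r(z)$ are the sixteen disks of radius $r/16$ centered at $z+r(i,j)/12$, where $i,j\in\{\pm1,\pm3\}$. Their closures are disjoint and lie in $B_{r/2}(z)$. The limit Cantor set carries a measure $\mu$ which gives mass $c16^{-k}$ to each disk of generation $k$. For a small $c>0$, this is a Frostman measure.

Let $\cB$ be a family of these disks which contains the parent of each of its members other than $B_{1/4}$. For $B=B_r(z)\in\cB$, put
$$
A=2\,\mathbf e\otimes\mathbf e+\tfrac12(I-\mathbf e\otimes\mathbf e)\quad\text{in }B\setminus\tfrac12B,\qquad\mathbf e=\frac{x-z}{|x-z|}.
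$$
Outside all these annuli let $A=I$. Denote the generation of $B$ by $k(B)$, and set
$$
u=x^1+\sum_{B=B_r(z)\in\cB}2^{k(B)/2}(x^1-z^1)\bigg(\Big(\frac r{\max(|x-z|,r/2)}\Big)^{1/2}-1\bigg)\chi_B.
$$
In polar coordinates $(\rho,\phi)$ about $z$, the function $v=\rho^{1/2}\cos\phi$ solves $\Div(ADv)=0$ in the annulus. Its radial flux is $v/\rho$, as for a linear function in the medium $I$. So each term of the series turns a solution which is affine in $B$ into a solution whose gradient in $\frac12B$ is larger by the factor $\sqrt2$. The disks of generation $k$ have total area at most $16^{-k}$. Hence the series converges in $W^1_2(B_1)$, with a bound independent of $\cB$, and $\Div(ADu)=0$.

For $B\in\cB$ we have $(Du)_B=2^{k(B)/2}e_1$, so that
\begin{equation}\label{lower}
\cM u\ge2^{k(B)/2-1}\quad\text{in }B.
\end{equation}
A disk of radius $r$ contributes at most $Nr$ to $|DA|$. A full generation contributes at most $Nr$ to $|DA|(B_r(x))$, for every ball $B_r(x)$.

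i) Let $\cB$ consist of the generations $0,\dots,k$, where $k\ge1$. Then $[A]\le Nk$, and Theorem \ref{thm3} applies with $K=Nk$. By \eqref{lower}, $\cM u\ge2^{k/2-1}$ on the support of $\mu$. So \eqref{log} fails if $\log^+$ is replaced by a function $\Psi$ with $\Psi(t)/\log t\to\infty$. Also, an estimate of the form \eqref{power} with a fixed constant forces $p\le N/K$ for large $k$.

ii) Let $\cB$ consist of all the disks. The part of $A-I$ which comes from generation $k$ has $L_1$ norm at most $N16^{-k}$ and variation at most $N$. By interpolation, $A\in W^{\tau,1}(B_1)$ for every $\tau<1$. On the other hand, $\cM u=\infty$ on the Cantor set, which has positive $\cH^1$ measure.

iii) In the generations $2,4,8,\dots$, keep only four of the sixteen children of each disk of $\cB$. In the other generations keep all of them. Then the number of disks of generation $k\ge1$ is comparable to $16^kk^{-2}$, and so $A\in BV$. By the mass distribution principle, the limit set of $\cB$ has Hausdorff dimension $1$, and $\cM u=\infty$ on it. Finally, \eqref{lower} gives
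$$
\int(\cM u)^p\,d\mu\ge N^{-1}k^{-2}2^{p(k/2-1)}
$$
for every $k\ge1$. Hence this integral is infinite for all $p>0$.

\end{document}
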